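\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\CW}{\mathbf{C}_W}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The Hodge-Newton filtration via Witt vector points]{The Hodge-Newton Filtration in Hodge Type via Witt Vector Points}
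\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong proved that a $p$-divisible group arising from a Hodge-Newton reducible unramified local Shimura datum of Hodge type has a Hodge-Newton decomposition, and that the resulting filtration lifts uniquely to every deformation with additional structures. We give a short proof. The locus where the filtration lifts is closed and the deformation space is smooth, so it is enough to treat deformations over the Witt vectors. For these, the theorem says that a certain element of a Lie algebra is block triangular. No earlier Hodge-Newton theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre-Tate theory starts from the fact that the multiplicative part of an ordinary $p$-divisible group lifts to all of its deformations. Other $p$-divisible subgroups usually do not lift. They may do so, however, if the deformations are required to preserve additional structures. The relevant condition goes back to Katz \cite{Katz79}, who split an $F$-crystal at any break point of the Newton polygon that lies on the Hodge polygon.

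Hong \cite{Hong19} established the decomposition and the lifting of the associated filtration for unramified local Shimura data of Hodge type. He used these results in his work on the Harris-Viehmann conjecture \cite{Hong18}, which Nair and Zhou \cite{NZ26} have carried over to abelian type. The purpose of this paper is to prove the two results by a more elementary argument. We do not revisit the applications in \cite[\S\S4--5]{Hong19}.

Two methods for lifting such filtrations appear in earlier work. The first uses Faltings's explicit universal Dieudonn\'e crystal: one shows that a submodule is stable under Frobenius and the connection, and returns to $p$-divisible groups by de Jong's equivalence \cite{deJong95}. Moonen \cite{Moonen04} did this for $\mu$-ordinary groups of PEL type, Mantovan and Viehmann \cite{MV10} for groups of EL type whose two polygons agree up to the break point, and Shankar and Zhou \cite{SZ21} for $\mu$-ordinary groups of Hodge type. The second method, due to Shen \cite{Shen14}, treats general Hodge-Newton reducible groups of EL or PEL type over valuation rings. It rests on admissible filtered isocrystals and on Fargues's Harder-Narasimhan theory for finite flat group schemes. Hong embeds a datum of Hodge type into a Hodge-Newton reducible datum of EL type, applies the decomposition theorem of \cite{MV10} and the lifting theorem of \cite{Shen14}, and then recovers the tensors on the graded pieces.

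We now state the results; the definitions are in \S\ref{prelim} and \S\ref{decomposition}. Let $k$ be an algebraically closed field of characteristic $p$, let $W=W(k)$ and $K_0=W[1/p]$, and let $\sigma$ be the Frobenius. Consider an unramified local Shimura datum of Hodge type $(G,[b],\{\mu\})$, with $G\subset\GL(V)$ over $\Z_p$. Suppose that it is Hodge-Newton reducible with respect to a parabolic subgroup $P$ with Levi factor $L$. Choose representatives $b\in L(K_0)$ and $\mu\colon\Gm\to L_W$ that exhibit the reducibility and satisfy $b\in G(W)\mu(p)G(W)$. They define an $F$-crystal with $G$-structure $\underline M$.

Let $V=V_1\oplus\cdots\oplus V_r$ be the decomposition by increasing weights of a cocharacter that defines $P$ and $L$, or more generally any decomposition adapted to $(P,L)$ in the sense of \ref{adapted}. Write $L_j$, $b_j$, $\mu_j$ for the images of $L$, $b$, $\mu$ in $\GL(V_j)$.

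\begin{introtheorem}[{cf. \cite[Theorem 3.2.2]{Hong19}}]\label{thm1}
Each $(L_j,[b_j],\{\mu_j\})$ is an unramified local Shimura datum of Hodge type, and
\[\underline M=\underline M_1\times\cdots\times\underline M_r,\]
where $\underline M_j$ is the $F$-crystal with $L_j$-structure defined by $b_j$. If $\underline M$ comes from a $p$-divisible group $\underline X$, there is a corresponding decomposition $\underline X=\underline X_1\times\cdots\times\underline X_r$.
\end{introtheorem}

The subgroups $X^{(j)}=X_j\times\cdots\times X_r$ form the \emph{Hodge-Newton filtration} of $\underline X$. Let $\Def_{X,G}$ and $\Def_{X,L}$ be the spaces of deformations of $X$ with $G$-structure and with $L$-structure.

\begin{introtheorem}[{cf. \cite[Theorem 3.2.4]{Hong19}}]\label{thm2}
Suppose that $p>2$. Let $R$ be a complete noetherian local $W$-algebra with residue field $k$, and let $\XX\in\Def_{X,G}(R)$.
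\begin{enumerate}[label=(\roman*)]
\item There is a unique filtration by $p$-divisible subgroups
\[0=\XX^{(r+1)}\subset\XX^{(r)}\subset\cdots\subset\XX^{(1)}=\XX\]
that lifts the Hodge-Newton filtration.
\item The product of the quotients $\XX_j=\XX^{(j)}/\XX^{(j+1)}$ lies in $\Def_{X,L}(R)$. In particular, if $R$ is $W[[u_1,\dots,u_N]]$ or $W[[u_1,\dots,u_N]]/(p^m)$, the tensors of $\underline X_j$ lift to Tate tensors on $\XX_j$, so $\XX_j$ is a deformation of $\underline X_j$ with $L_j$-structure.
\end{enumerate}
\end{introtheorem}

Theorem \ref{thm1} follows quickly from the Cartan decomposition, and the substance lies in Theorem \ref{thm2}. Its conclusions are closed conditions on $\XX$. As $\Def_{X,G}$ is smooth, they need only be checked for $R=W$. A point of $\Def_{X,G}(W)$ is given by an element $x\in\Lie G_W$ of weight $-1$ for $\sigma^{-1}(\mu)$, whose graph is the Hodge filtration. Reducibility forces $x$ to be block triangular with block diagonal part in $\Lie L_W$. These two properties of $x$ give (i) and (ii).

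The proof thus needs no auxiliary group of EL type, no theory of slopes or Harder-Narasimhan filtrations, and no computation with a crystal over a deformation ring. Its inputs from deformation theory are rigidity, Grothendieck-Messing theory over $W$, and the theorem of Faltings that provides the smooth space $\Def_{X,G}$. The last is also the starting point of \cite{Hong19} and \cite{SZ21}, and it has nothing to do with Hodge-Newton reducibility.

The closest precedent is \cite{SZ21}. Shankar and Zhou describe $\Def_{X,G}(W)$ by Grothendieck-Messing theory, in a form equivalent to our Lemma \ref{points}, and observe the triangularity in the $\mu$-ordinary case. After constructing the slope filtration from the universal crystal, they use smoothness to test on $W$-points that $\Def_{X,G}$ is stable under Baer sums. Our contribution is to obtain the filtration itself, together with the structure on its graded pieces, by such a test. Moduli spaces of filtered $p$-divisible groups were used in this context by Mantovan \cite{Mantovan08}.

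Section \ref{prelim} fixes notation, states the three inputs and describes the deformations over $W$. Section \ref{main} proves the two theorems.

\section{Preliminaries}\label{prelim}

\subsection{Local Shimura data and crystals with tensors}$ $

\subsubsection{}
Let $G$ be a reductive group over $\Z_p$ with connected fibers. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$ over $\Z_p$, and let $\Omega$ be the absolute Weyl group. By the Cartan decomposition, each element of $G(K_0)$ lies in $G(W)\mu(p)G(W)$ for a unique dominant $\mu\in X_*(T)$. The Kottwitz map $\kappa_G$ sends this double coset to the class $\mu^\natural$ of $\mu$ in the coinvariants $\pi_1(G)_\sigma$. The set $B(G,\{\mu\})$ consists of the $\sigma$-conjugacy classes that meet the double coset; see \cite[2.3.1]{Hong19} for the equivalent description by Newton and Kottwitz points.

\subsubsection{}
An \emph{unramified local Shimura datum of Hodge type} is a triple $(G,[b],\{\mu\})$ with $[b]\in B(G,\{\mu\})$, together with a faithful representation $V$ over $\Z_p$, such that for a representative $b\in G(W)\mu(p)G(W)$ the lattice $M=V\otimes_{\Z_p}W$ is stable under $F=b\circ(1\otimes\sigma)$. Our $V$ is the module $\Lambda^*$ of \cite{Hong19}. If moreover $pM\subset FM$, then $M=\D(X)$ for a $p$-divisible group $X$ over $k$. Here $\D(X)$ is the value at $W$ of the contravariant Dieudonn\'e crystal.

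Let $V^\otimes$ be the direct sum of the modules built from $V$ by duals, tensor products, and symmetric and exterior powers. By \cite[Proposition 1.3.2]{Kisin10}, the schematic image of $G$ in $\GL(V)$ is the pointwise stabilizer of finitely many tensors $s_i\in V^\otimes$. The $F$-invariant tensors $t_i=s_i\otimes1\in M^\otimes$ form the \emph{$G$-structure}, and we write $\underline M=(M,(t_i))$ and $\underline X=(X,(t_i))$.

\subsection{Deformation spaces}$ $

\subsubsection{}
Let $\CW$ be the category of complete noetherian local $W$-algebras with residue field $k$. For $R\in\CW$, the category of $p$-divisible groups over $R$ is equivalent to that of compatible systems over the rings $R/\mathfrak m_R^n$ \cite[Lemma 2.4.4]{deJong95}. The deformation functor $\Def_Y$ of a $p$-divisible group $Y$ over $k$ is represented by an object of $\CW$ \cite[Corollaire 4.8]{Illusie85}. We use the following three results.

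\begin{prop}[Rigidity; {\cite[Lemma 1.1.3]{Katz81}, \cite[Proposition 2.9]{RZ96}}]\label{rigidity}
Let $\YY,\YY'$ be $p$-divisible groups over $R\in\CW$, and let $f\colon Y\to Y'$ be a homomorphism of their special fibers. Then $f$ has at most one lift $\YY\to\YY'$. There is an ideal $J\subset R$ such that $f$ lifts after a base change $R\to R'$ in $\CW$ if and only if $JR'=0$.
\end{prop}

The second reference is phrased for quasi-isogenies; one applies it to the automorphism $(y,y')\mapsto(y,y'+f(y))$ of $Y\times Y'$.

\begin{prop}[Grothendieck-Messing; {\cite[V, Theorem 1.6]{Messing72}}]\label{GM}
Let $p>2$. The Hodge filtration $\YY\mapsto\Fil^1(\YY)$ is a bijection from $\Def_Y(W)$ to the set of direct summands of $\D(Y)$ that reduce to $\ker(F\bmod p)$. A homomorphism $f\colon Y\to Y'$ lifts to deformations $\YY,\YY'$ over $W$ if and only if $\D(f)$ maps $\Fil^1(\YY')$ into $\Fil^1(\YY)$.
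\end{prop}

A \emph{Tate tensor} on a $p$-divisible group $\XX$ is a section of the crystal $\D(\XX)^\otimes$ that is Frobenius-invariant and lies in $\Fil^0$ for the Hodge filtration.

\begin{prop}[Faltings; {\cite[\S7]{Faltings99}, \cite[Theorem 3.6]{Kim18}}]\label{Faltings}
Let $p>2$, let $G\subset\GL(V)$ be a closed reductive subgroup, and let $(X,(t_i))$ be a $p$-divisible group with $G$-structure. There is a closed formal subscheme
\[\Def_{X,G}\simeq\Spf W[[z_1,\dots,z_d]]\]
of $\Def_X$, independent of the tensors chosen to define $G$, with the following property. For $R=W[[u_1,\dots,u_N]]$ or $W[[u_1,\dots,u_N]]/(p^m)$ with $N\ge0$, a deformation $\XX$ over $R$ lies in $\Def_{X,G}(R)$ if and only if the $t_i$ lift to Tate tensors on $\XX$.
\end{prop}

\subsection{Points with values in $W$}$ $

\begin{lemma}\label{density}
A closed formal subscheme of $\Spf W[[z_1,\dots,z_d]]$ that contains every $W$-point is the whole space.
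\end{lemma}

\begin{proof}
Let $f\neq0$ be a power series. The coefficients of $f(pz_1,\dots,pz_d)$ tend to $0$, so this series equals $p^ng$, where $g\bmod p$ is a nonzero polynomial. As $k$ is infinite, $g(a)\ne0$ for some $a\in W^d$. Hence $f$ does not vanish at the $W$-point $pa$.
\end{proof}

\subsubsection{}\label{graphs}
Keep the assumptions of Proposition \ref{Faltings}. Since $g\mu(p)g'=gg'\cdot(g'^{-1}\mu g')(p)$, we may replace $\mu$ by a conjugate and assume that $b=g\mu(p)$ with $g\in G(W)$. Put $\mu_0=\sigma^{-1}(\mu)$. On the weight $i$ space $M^i$ of $\mu_0$ we have $F=p^ig\circ(1\otimes\sigma)$. Therefore $M=M^0\oplus M^1$, and $M^1$ reduces to $\ker(F\bmod p)$.

Identify $\Hom(M^1,M^0)$ with the weight $-1$ part of $\End(M)$. The direct summands of $M$ congruent to $M^1$ modulo $p$ are the graphs
\[(1+x)M^1,\qquad x\in p\Hom(M^1,M^0).\]
By Proposition \ref{GM}, these $x$ parametrize $\Def_X(W)$. We write $\XX(x)$ for the deformation attached to $x$.

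\begin{lemma}[{cf. \cite[\S3.2]{SZ21}}]\label{points}
The deformation $\XX(x)$ lies in $\Def_{X,G}(W)$ if and only if $x\in\Lie G_W$.
\end{lemma}

\begin{proof}
The crystal of $\XX(x)$ is given by the module $M$ itself, so the only lift of $t_i$ is $t_i$. It is Frobenius-invariant. By Proposition \ref{Faltings}, the condition is therefore that every $t_i$ lies in $\Fil^0$ for the filtration defined by $(1+x)M^1$. This means that $(1+x)^{-1}t_i$ has no component of negative $\mu_0$-weight.

Since $x^2=0$ on $M$, we have $(1+x)^{-1}=\exp(-x)$. With a dot for the Lie algebra action, we get a finite sum
\[(1+x)^{-1}t_i=t_i-x\cdot t_i+\tfrac12\,x\cdot(x\cdot t_i)-\cdots\]
in $M^\otimes[1/p]$. As $\mu_0$ fixes $t_i$, the terms have weights $0,-1,-2,\dots$. So the condition is that $x\cdot t_i=0$ for all $i$, and these equations define $\Lie G_W$.
\end{proof}

\section{Hodge-Newton reducible data}\label{main}

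\subsection{The Hodge-Newton decomposition}\label{decomposition}$ $

\subsubsection{}\label{reducible}
Let $(G,[b],\{\mu\})$ be an unramified local Shimura datum of Hodge type with $G\subset\GL(V)$. Let $P\supset B$ be a proper parabolic subgroup over $\Z_p$, with Levi factor $L\supset T$. We have an $L$-stable decomposition
\[\fg=\fu^-\oplus\fl\oplus\fu,\]
where $\fg=\Lie G$ and $\fl=\Lie L$, and where $\fu$ and $\fu^-$ are the Lie algebras of the unipotent radicals of $P$ and of its opposite.

As in \cite[3.1.1]{Hong19}, the datum is \emph{Hodge-Newton reducible} with respect to $P$ and $L$ if it has representatives $b\in L(K_0)$ and $\mu\colon\Gm\to L_W$ such that
\begin{enumerate}[label=(HN\arabic*)]
\item\label{HN1} the $\sigma$-conjugacy class of $b$ in $L(K_0)$ belongs to $B(L,\{\mu\})$;
\item\label{HN2} $\mu$ and the Newton point of $b$ have only non-negative weights on $\fu$.
\end{enumerate}
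We will not need the condition on the Newton point. Both conditions are unchanged if $\mu$ is conjugated by $L(W)$. We fix such representatives with $b\in G(W)\mu(p)G(W)$, as is required for $b$ to define $\underline M$.

\subsubsection{}\label{adapted}
We call a decomposition $V=V_1\oplus\cdots\oplus V_r$ into $L$-stable summands \emph{adapted} to $(P,L)$ if
\[\fu^-V_j\subset V_1\oplus\cdots\oplus V_{j-1}\qquad\text{for all }j.\]
To construct one, take a cocharacter $\lambda$ of $T$ over $\Z_p$ whose negative, zero and positive weight spaces in $\fg$ are $\fu^-$, $\fl$ and $\fu$. The sum of the coroots of the roots in $\fu$ is an example. The weight spaces of $\lambda$ in $V$, in increasing order, form an adapted decomposition, and so does any $L$-stable refinement of it.

In \cite{Hong19} the $V_j$ are obtained by extending $(P,L)$ to a pair $(\widetilde P,\widetilde L)$ in a group $\widetilde G=\Res_{\mathscr O|\Z_p}\GL_n$ between $G$ and $\GL(V)$, and taking the blocks of $\widetilde L$. For the extension defined by $\lambda$, these blocks are exactly the weight spaces of $\lambda$. If $\widetilde G$ has several factors, they refine the weight spaces. Other extensions are discussed in the final remark.

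Fix an adapted decomposition. The image of $L_{\Q_p}$ in $\GL(V_j[1/p])$ is a quotient of an unramified group, and so is unramified. Its reductive model $L_j$ is the quotient of $L$ by the closure of the generic kernel. (For $p>2$ this is a closed subgroup of $\GL(V_j)$ by \cite[Corollary 1.3]{PY06}.) About the tensors in $V_j^\otimes$ that define $L_j$-structures, we will use only that $L$ fixes them.

In \cite[3.2.1]{Hong19} the element $b$ is chosen to satisfy the conclusion of the next lemma. The lemma shows that this is automatic. It is contained in the work of Kottwitz \cite[Lemmas 2.2 and 4.2]{Kottwitz03}, and we give a direct proof.

\begin{lemma}\label{Cartan}
We have $b\in L(W)\mu(p)L(W)$.
\end{lemma}

\begin{proof}
Conjugating by $L(W)$, we may assume that $\mu\in X_*(T)$ is $L$-dominant. By \ref{HN2} it is then $G$-dominant. The Cartan decompositions of $L$ and $G$ give $b\in L(W)\mu'(p)L(W)$ for some $L$-dominant $\mu'\in\Omega\mu$.

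Let $\chi$ be the determinant of the action of $L$ on $\fu$. This character is defined over $\Z_p$, so $\langle\chi,\cdot\rangle$ factors through $\pi_1(L)_\sigma$. By \ref{HN1} we have $\kappa_L(b)=\mu^\natural$, whence $\langle\chi,\mu'\rangle=\langle\chi,\mu\rangle$.

Now $\chi$ is the sum of the positive roots of $G$ minus the sum of those of $L$. So for a simple root $\alpha$, the number $\langle\chi,\alpha^\vee\rangle$ is zero if $\alpha$ is a root of $L$, and is positive otherwise. In particular $\chi$ is dominant, and $\mu$ maximizes $\langle\chi,\cdot\rangle$ on $\Omega\mu$. If $\mu'\neq\mu$, some simple root $\alpha$ has $\langle\alpha,\mu'\rangle<0$. It is not a root of $L$, so $\langle\chi,s_\alpha\mu'\rangle>\langle\chi,\mu'\rangle=\langle\chi,\mu\rangle$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $M_j=V_j\otimes_{\Z_p} W$. Since $b\in L(K_0)$, the operator $F$ on $M=\bigoplus_jM_j$ is the direct sum of the operators $b_j\circ(1\otimes\sigma)$. In particular $FM_j\subset M_j$. Projecting Lemma \ref{Cartan} to $L_j$ gives $b_j\in L_j(W)\mu_j(p)L_j(W)$. Thus $(L_j,[b_j],\{\mu_j\})$ is an unramified local Shimura datum of Hodge type, and $M_j$ is the $F$-crystal with $L_j$-structure defined by $b_j$. If $pM\subset FM$, then $pM_j\subset FM_j$ for all $j$, and Dieudonn\'e theory gives the decomposition of $X$.
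\end{proof}

\begin{remark}
Like Hong's theorem, Theorem \ref{thm1} concerns a crystal defined by an element of $L(K_0)$. If the Newton point is strictly positive on $\fu$, every crystal with $G$-structure arising from the datum is isomorphic to such a crystal \cite{Kottwitz03}, \cite[Theorem 6]{MV10}. That is a separate result, which we do not use.
\end{remark}

\subsection{Lifting the Hodge-Newton filtration}$ $

\subsubsection{}
From now on, $p>2$ and $M=\D(X)$. By Lemma \ref{Cartan}, $X$ also carries an $L$-structure. Moreover, the conjugation of $\mu$ in \ref{graphs} can be done within $L(W)$, so that $b\in L(W)\mu(p)$. Then $\mu_0=\sigma^{-1}(\mu)$ factors through $L$, and Lemma \ref{points} applies to both $G$ and $L$ with the same parametrization $x\mapsto\XX(x)$. Since $\fu$ is defined over $\Z_p$, condition \ref{HN2} shows that $\mu_0$ has no negative weight on $\fu_W$.

For $R\in\CW$, let $Z(R)$ be the set of isomorphism classes of deformations $\XX$ of $X$ over $R$ equipped with a filtration by $p$-divisible subgroups $\XX^{(j)}$ that lift the $X^{(j)}$. A quotient of a $p$-divisible group by a $p$-divisible subgroup is again a $p$-divisible group, and its formation commutes with base change. Since $X=\prod_jX_j$, we obtain a morphism
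\[\gr\colon Z\longrightarrow\Def_X,\qquad (\XX^{(j)})_j\longmapsto\prod_j\XX^{(j)}/\XX^{(j+1)}.\]

\begin{lemma}\label{closed}
Forgetting the filtration identifies $Z$ with a closed formal subscheme of $\Def_X$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, any lift of an inclusion $X^{(j+1)}\to X^{(j)}$ is a closed immersion on $p^n$-torsion for all $n$. So $Z$ is the locus in $\prod_j\Def_{X^{(j)}}$ where all these inclusions lift. By Proposition \ref{rigidity} this locus is closed, and hence is represented by an object of $\CW$.

Suppose that $\YY,\YY'\subset\XX$ both lift $X^{(j)}$. The composite $\YY\to\XX/\YY'$ lifts the zero map, so it is zero by Proposition \ref{rigidity}. Thus $\YY\subset\YY'$, and by symmetry $\YY=\YY'$. Therefore $Z(R)\to\Def_X(R)$ is injective for every $R$. Taking $R=k[\epsilon]/(\epsilon^2)$, we see that the map of representing rings is surjective on the cotangent spaces $\mathfrak m/(\mathfrak m^2,p)$. As the rings are complete, the map is surjective.
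\end{proof}

\begin{prop}\label{overW}
Every $\XX\in\Def_{X,G}(W)$ lies in $Z(W)$ and satisfies $\gr\XX\in\Def_{X,L}(W)$.
\end{prop}

\begin{proof}
By Lemma \ref{points} we have $\XX=\XX(x)$, where $x\in\fg_W\cap p\End(M)=p\fg_W$ has weight $-1$. The decomposition $\fg_W=\fu^-_W\oplus\fl_W\oplus\fu_W$ is stable under $\mu_0$, so each component of $x$ has weight $-1$ and is divisible by $p$. The weight $-1$ does not occur in $\fu_W$. Hence
\[x=x^-+x_L,\qquad x^-\in p\fu_W^-,\quad x_L\in p\fl_W.\]
Since the decomposition of $V$ is adapted, $x$ preserves each $M_1\oplus\cdots\oplus M_{j-1}$. It therefore acts on
\[N_j=M/(M_1\oplus\cdots\oplus M_{j-1})=\D(X^{(j)}),\]
and on the submodule $M_j\subset N_j$ it acts as $x_L$.

Write $N_j^1$ and $M_j^1$ for the weight $1$ spaces of $\mu_0$. They reduce to the kernels of $F$ modulo $p$, because $M=\bigoplus_jM_j$ is compatible with both $F$ and $\mu_0$. By Proposition \ref{GM}, the summand $(1+x)N_j^1$ defines a deformation $\XX^{(j)}$ of $X^{(j)}$, and $\XX^{(1)}=\XX$. The projections $N_j\to N_{j+1}$ respect these summands, so the inclusions $X^{(j+1)}\to X^{(j)}$ lift. Thus $\XX\in Z(W)$.

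The quotient map $\XX^{(j)}\to\XX_j=\XX^{(j)}/\XX^{(j+1)}$ induces the inclusion $M_j\subset N_j$. As $1+x$ and its inverse $1-x$ preserve this submodule, we get
\[\Fil^1(\XX_j)\subset M_j\cap(1+x)N_j^1=(1+x_L)M_j^1.\]
The two ends are direct summands of $M_j$ of the same rank, so they are equal. Hence $\gr\XX=\XX(x_L)$, which lies in $\Def_{X,L}(W)$ by Lemma \ref{points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{closed}, $Z'=\gr^{-1}(\Def_{X,L})\subset Z$ is a closed formal subscheme of $\Def_X$. By Proposition \ref{overW}, it contains every $W$-point of $\Def_{X,G}\simeq\Spf W[[z_1,\dots,z_d]]$. Lemma \ref{density} now gives
\[\Def_{X,G}\subset Z'.\]
This proves the existence in (i) and the first assertion of (ii). The uniqueness in (i) is part of Lemma \ref{closed}.

Finally, let $R$ be one of the rings named in (ii). The tensors of $\underline X_j$ come from $L$-invariant elements of the direct summand $V_j^\otimes$ of $V^\otimes$, so we may include them among the tensors that define $L$. By Proposition \ref{Faltings}, they lift to Tate tensors on $\gr\XX=\prod_j\XX_j$. The projection $\D(\gr\XX)^\otimes\to\D(\XX_j)^\otimes$ respects Frobenius and the Hodge filtration, and so carries these lifts to the required Tate tensors on $\XX_j$.
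\end{proof}

\begin{remark}
The statement of \cite[Lemma 3.1.4]{Hong19} records only that the datum for $\widetilde G$ is Hodge-Newton reducible with respect to $(\widetilde P,\widetilde L)$, and that $P=\widetilde P\cap G$ and $L=\widetilde L\cap G$. Theorem \ref{thm1} holds for the blocks of any such $\widetilde L$, since its proof uses only that they are $L$-stable. So does Theorem \ref{thm2}(i): apply it to $\widetilde G$, and note that $\Def_{X,G}\subset\Def_{X,\widetilde G}$ by Lemmas \ref{points} and \ref{density}.

For (ii), the pair must be chosen compatibly with $(P,L)$, as in \ref{adapted}; otherwise the assertion can be false. Take $G=\GL_2$ and $b=\mu(p)=\mathrm{diag}(1,p)$, with $P=B$ lower triangular and $L=T$ diagonal. Embed $G$ diagonally in $\widetilde G=\GL_2\times\GL_2$, and put $\widetilde P=B\times\GL_2$ and $\widetilde L=T\times\GL_2$. All the recorded properties hold. We have $X=Y\times Y$ with $Y=\Q_p/\Z_p\times\mu_{p^\infty}$, and $L_3=T$. Any deformation $\YY$ of $Y$ over $W$ gives a point $\YY\times\YY$ of $\Def_{X,G}$ whose third graded piece is $\YY$. But by Lemma \ref{points}, only the split deformation of $Y$ has a $T$-structure.
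\end{remark}

\begin{thebibliography}{99}

\bibitem{deJong95} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995).

\bibitem{Faltings99} G. Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{Hong18} S. Hong, \emph{Harris-Viehmann conjecture for Hodge-Newton reducible Rapoport-Zink spaces}, J. London Math. Soc. \textbf{98} (2018); arXiv:1612.08475.

\bibitem{Hong19} S. Hong, \emph{On the Hodge-Newton filtration for $p$-divisible groups of Hodge type}, Math. Z. \textbf{291} (2019); arXiv:1606.06398. Numbering follows the arXiv text.

\bibitem{Illusie85} L. Illusie, \emph{D\'eformations de groupes de Barsotti-Tate (d'apr\`es A. Grothendieck)}, Ast\'erisque \textbf{127} (1985).

\bibitem{Katz79} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979).

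\bibitem{Katz81} N. Katz, \emph{Serre-Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem{Kim18} W. Kim, \emph{Rapoport-Zink spaces of Hodge type}, Forum Math. Sigma \textbf{6} (2018); arXiv:1308.5537.

\bibitem{Kisin10} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Kottwitz03} R. Kottwitz, \emph{On the Hodge-Newton decomposition for split groups}, Int. Math. Res. Not. (2003); arXiv:math/0307052.

\bibitem{Mantovan08} E. Mantovan, \emph{On non-basic Rapoport-Zink spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem{MV10} E. Mantovan and E. Viehmann, \emph{On the Hodge-Newton filtration for $p$-divisible $\mathcal O$-modules}, Math. Z. \textbf{266} (2010); arXiv:0710.4194.

\bibitem{Messing72} W. Messing, \emph{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

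\bibitem{Moonen04} B. Moonen, \emph{Serre-Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{37} (2004); arXiv:math/0203288.

\bibitem{NZ26} S. Nair and X. Zhou, \emph{On the Harris-Viehmann conjecture for Hodge-Newton reducible local Shimura data of abelian type}, preprint (2026), arXiv:2605.24148.

\bibitem{PY06} G. Prasad and J.-K. Yu, \emph{On quasi-reductive group schemes}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem{RZ96} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton University Press, 1996.

\bibitem{SZ21} A. N. Shankar and R. Zhou, \emph{Serre-Tate theory for Shimura varieties of Hodge type}, Math. Z. \textbf{297} (2021); arXiv:1612.06456.

\bibitem{Shen14} X. Shen, \emph{On the Hodge-Newton filtration for $p$-divisible groups with additional structures}, Int. Math. Res. Not. (2014); arXiv:1203.2541.

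\end{thebibliography}

\end{document}
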